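\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\efec}{essentially \mbox{$4$-edge-connected}}
\newcommand{\efeccg}{\efec\ cubic graph}
\newcommand{\efeccb}{\efec\ cubic brick}
\newcommand{\binv}{\mbox{$b$-invariant}}
\newcommand{\qbinv}{\mbox{quasi-$b$-invariant}}
\newcommand{\F}{\mathcal{F}}

\title{On the \qbinv\ edges of\\ \efec\ cubic bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz (1987) showed that all tight cut decompositions of a matching covered graph $G$ produce the same number $b(G)$ of bricks. A removable edge $e$ of a brick $G$ is $b$-invariant if $b(G-e)=1$, and quasi-$b$-invariant if $b(G-e)=2$.

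Kothari, Carvalho, Lucchesi and Little (2020) studied the \efeccb s with two adjacent \qbinv\ edges. They deduced that a non-near-bipartite \efeccb\ of order $n$, other than the Petersen graph, has at least $n$ \binv\ edges. They also found that such bricks have at most six \qbinv\ edges when $n\le 20$, and asked whether this is a coincidence.

We remove the hypothesis of adjacency. Our Main Theorem states that, outside two explicit families, any two \qbinv\ edges of an \efeccb\ are either separated by a $4$-cut with nonbipartite shores, or are the two chords of a certain octagon.

We deduce that, for every even $n\ge 12$, the largest possible number of \qbinv\ edges is exactly $\max\{6,\varphi(n)\}$, where $\varphi(n)=n/4-1$ if $n\equiv4\pmod 8$ and $\varphi(n)=\lfloor n/4\rfloor$ otherwise. Thus the bound of six first fails at order $30$. For $n \ge 24$, the lower bound of $n$ \binv\ edges improves to $5n/4$, and we characterize the bricks of order greater than $24$ that attain it.
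\end{abstract}

\section{Matching covered graphs}

A connected graph with at least one edge is \emph{matching covered} if its perfect matchings together contain all of its edges. For a set $S$ of vertices of a graph $G$, we write $\overline S:=V(G)-S$, and $\partial(S)$ denotes the \emph{cut} formed by the edges between the \emph{shores} $S$ and $\overline S$. We put $d(S):=|\partial(S)|$. The cut is a \emph{$k$-cut} if $d(S)=k$, and it is \emph{trivial} if a shore has just one vertex. We call $S$ connected, bipartite, and so on, when the induced subgraph $G[S]$ has the property in question.

\subsection{Tight cut decompositions}

A cut of a matching covered graph is \emph{tight} if every perfect matching has exactly one edge in it. Shrinking either shore of a tight cut to a vertex gives a matching covered graph. By repeating this operation on nontrivial tight cuts one arrives at a list of graphs that have none. The nonbipartite ones are \emph{bricks} and the bipartite ones are \emph{braces}. Lov\'asz~\cite{lova87} proved that, up to multiple edges, the list depends only on the original graph $G$. The number of bricks in it is denoted by $b(G)$, and it is zero precisely when $G$ is bipartite.

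A $2$-edge-connected cubic graph is \emph{\efec} if all of its $3$-cuts are trivial. Such a graph is a brick whenever it is nonbipartite; see \cite[Section 2]{kcll20}.

\subsection{$b$-invariant edges}

Let $G$ be a brick. An edge $e$ is \emph{removable} if $G-e$ is matching covered. A removable edge $e$ is \emph{\binv} if $b(G-e)=1$, and \emph{\qbinv} if $b(G-e)=2$. We write $q(G)$ for the number of \qbinv\ edges. A pair of edges $\{f,f'\}$ is a \emph{removable doubleton} if $G-f-f'$ is bipartite and matching covered, and $G$ is \emph{near-bipartite} if it has such a pair.

Carvalho, Lucchesi and Murty~\cite{clm02a} settled a conjecture of Lov\'asz by showing that $K_4$, the triangular prism and the Petersen graph are, up to multiple edges, the only bricks without a \binv\ edge. (All fifteen edges of the Petersen graph are \qbinv.) Kothari, Carvalho, Lucchesi and Little~\cite{kcll20} took up the question of how many \binv\ edges an \efeccb\ must have. They proved the next three results.

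\begin{theorem}[\cite{kcll20}]\label{thm:partition}
Each edge of an \efeccb\ has exactly one of the following properties: it lies in a removable doubleton; it is \binv; it is \qbinv.
\end{theorem}

\begin{proposition}[{\cite[Section 3.4]{kcll20}}]\label{prp:ten}
If $G$ is an \efeccb\ of order at most ten, other than the Petersen graph, then $q(G)\le1$.
\end{proposition}

The third is part of their main theorem. The Cubeplex is a near-bipartite cubic brick of order twelve that goes back to Fischer and Little~\cite{fili01}.

\begin{theorem}[\cite{kcll20}]\label{thm:kcll}
Suppose that an \efeccb\ $G$ has two adjacent \qbinv\ edges. Then $q(G)=2$ unless $G$ is the Petersen graph. If $G$ is near-bipartite, then it is the Cubeplex.
\end{theorem}

Hence a non-near-bipartite \efeccb\ $G$ of order $n$, other than the Petersen graph, has $q(G)\le n/2$ and has at least $n$ \binv\ edges. For near-bipartite members of the class other than $K_4$, Lu, Feng and Wang~\cite{lfw20} proved the sharp lower bound $n/2$ on the number of \binv\ edges, as conjectured in~\cite{kcll20}. To our knowledge the bound $n$ has not been improved; see \cite{zl26} for a recent account.

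The authors of~\cite{kcll20} knew of only one graph, of order twelve, that attains the bound $n$. Their computations also showed that $q(G)\le6$ for the bricks in question up to order $20$, and they asked whether this is a coincidence. We determine the exact bound for every order.

For even $n$, let
\[
\varphi(n):=\begin{cases} n/4-1 & \text{if } n\equiv 4 \pmod 8,\\ \lfloor n/4\rfloor & \text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:count}
Let $n\ge12$ be even. The maximum of $q(G)$ over all \efeccb s $G$ of order $n$ is $\max\{6,\varphi(n)\}$. Among those that are not near-bipartite, the minimum number of \binv\ edges is
\[
\frac{3n}{2}-\max\{6,\varphi(n)\}.
\]
\end{theorem}

In particular, the bound of six holds for $12\le n\le28$ and fails for every even $n\ge30$. For $n\ge24$, a non-near-bipartite member of the class has at least $5n/4$ \binv\ edges.

\subsection{Pairs of \qbinv\ edges}

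We obtain Theorem~\ref{thm:count} from a description of how two arbitrary \qbinv\ edges can be placed. The statement needs a few definitions; see Figure~\ref{fig:families}.

Let $W$ be the graph formed by an octagon $z_0z_1\cdots z_7$ and the two \emph{chords} $z_1z_5$ and $z_3z_7$. It is the Petersen graph with two adjacent vertices deleted. Two edges of $G$ are \emph{twins} if they are the chords of an induced copy of $W$.

For an edge $e$, let $N[e]$ consist of the ends of $e$ and their neighbours. Edges $e_1$ and $e_2$ are \emph{remote} if there is a $4$-cut $\partial(S)$, with both shores nonbipartite, such that $N[e_1]\subseteq S$ and $N[e_2]\subseteq\overline S$.

A \emph{pole} of an \efeccg\ is a set $S$ of vertices with $d(S)=4$. It is \emph{small} if it consists of two (necessarily adjacent) vertices, and \emph{large} otherwise.

\begin{definition}
An \efeccg\ is a \emph{tripod} if its vertex set is partitioned into a set $\{p,a_1,a_2,a_3\}$ and three bipartite poles $K_1,K_2,K_3$ so that:
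\begin{itemize}
\item $p$ is adjacent to $a_1$, $a_2$ and $a_3$;
\item whenever $\{i,j,k\}=\{1,2,3\}$, one color class of $K_i$ sends one edge to $a_j$ and one to $K_j$, and the other class sends one edge to $a_k$ and one to $K_k$.
\end{itemize}
The three edges between the poles are the \emph{links}.
\end{definition}

The tripod with three small poles is the Petersen graph.

\begin{definition}
An \efeccg\ is \emph{octagonal} if its vertex set is the disjoint union of the vertex set of an octagon $z_0z_1\cdots z_7$, a bipartite pole $K$, and a set $K'$, so that:
\begin{itemize}
\item $z_0$ and $z_4$ are joined to one color class of $K$, and $z_2$ and $z_6$ to the other;
\item either $K'$ is a bipartite pole, with $z_1$ and $z_7$ joined to one of its color classes and $z_3$ and $z_5$ to the other, or else $K'=\emptyset$ and $z_1z_5$ and $z_3z_7$ are edges.
\end{itemize}
It is \emph{proper} if $K'\ne\emptyset$. The edges from $z_0$ and $z_4$ to $K$ are the \emph{links}.
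\end{definition}

\begin{figure}[!htb]
\centering
\tikzset{vx/.style={circle,draw,fill=white,inner sep=1pt,minimum size=13pt,font=\scriptsize},
pl/.style={rectangle,rounded corners,draw,fill=black!10,inner sep=4pt,font=\small}}
\begin{tikzpicture}[baseline=0]
\foreach \i in {0,...,7} {\node[vx] (z\i) at ({90-45*\i}:1.4) {$z_{\i}$};}
\draw (z0)--(z1) (z1)--(z2) (z2)--(z3) (z3)--(z4) (z4)--(z5) (z5)--(z6) (z6)--(z7) (z7)--(z0);
\draw[ultra thick] (z1)--(z5) (z3)--(z7);
\end{tikzpicture}
\hspace{8mm}
\begin{tikzpicture}[baseline=10pt]
\node[vx] (p) at (0,0) {$p$};
\node[vx] (a1) at (30:0.7) {$a_1$};
\node[vx] (a2) at (150:0.7) {$a_2$};
\node[vx] (a3) at (270:0.7) {$a_3$};
\node[pl] (k1) at (210:2.3) {$K_1$};
\node[pl] (k2) at (330:2.3) {$K_2$};
\node[pl] (k3) at (90:2.3) {$K_3$};
\draw (p)--(a1) (p)--(a2) (p)--(a3) (k1)--(a2) (k1)--(a3) (k2)--(a1) (k2)--(a3) (k3)--(a1) (k3)--(a2);
\draw[ultra thick] (k1)--(k2) (k2)--(k3) (k3)--(k1);
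\end{tikzpicture}
\hspace{8mm}
\begin{tikzpicture}[baseline=0]
\foreach \i in {0,...,7} {\node[vx] (z\i) at ({90-45*\i}:1.4) {$z_{\i}$};}
\draw (z0)--(z1) (z1)--(z2) (z2)--(z3) (z3)--(z4) (z4)--(z5) (z5)--(z6) (z6)--(z7) (z7)--(z0);
\node[pl] (k) at (0,0) {$K$};
\draw (k)--(z2) (k)--(z6);
\draw[ultra thick] (k)--(z0) (k)--(z4);
\foreach \i in {1,3,5,7} {\node[font=\scriptsize] (w\i) at ({90-45*\i}:2.4) {to $K'$}; \draw (z\i)--(w\i);}
\end{tikzpicture}
\caption{The graph $W$, a tripod, and a proper octagonal graph. Chords and links are bold.}
\label{fig:families}
\end{figure}

\begin{theorem}\label{thm:main}
{\sc [Main Theorem]}
Every \efeccb\ $G$ satisfies at least one of the following.
\begin{enumerate}[(i)]
\item $G$ is a tripod, and $q(G)$ is $15$, $6$ or $3$ according as none, one, or at least two of $K_1,K_2,K_3$ are large.
\item $G$ is a proper octagonal graph, and $q(G)=2$, except that $q(G)=3$ when $K$ induces a quadrilateral and $K'$ is small.
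\item Any two \qbinv\ edges of $G$ are remote or are twins.
\end{enumerate}
\end{theorem}

Apart from the Petersen graph, the bricks of Theorem~\ref{thm:kcll} turn out to be the proper octagonal graphs in which $K$ is small. That configuration is already visible in \cite[Section 5]{kcll20}.

The Main Theorem also identifies the extremal bricks. To \emph{replace} a vertex of degree four by $W$ is to delete it and attach its edges, in any order, to the four vertices of degree two of a new copy of $W$.

\begin{theorem}\label{thm:extremal}
A graph $G$ of order $n>24$ is an \efeccb\ with $q(G)=n/4$ if and only if it arises from a loopless $4$-edge-connected $4$-regular multigraph by replacing every vertex by $W$.
\end{theorem}

\subsection{Organization and summary of this paper}

Section~\ref{sec:cuts} collects elementary facts about $4$-cuts. In Section~\ref{sec:frames} we recall from~\cite{kcll20} the decomposition of a brick along one \qbinv\ edge, which is the starting point of our work, and we normalize it so that its $4$-cuts cannot be crossed in a nontrivial way. Section~\ref{sec:proof} compares two such decompositions and proves the Main Theorem. The comparison uses only cuts and parity.

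In Section~\ref{sec:consequences} we derive the upper bound on $q(G)$. We also show there that $q(G)\le1$ when $G$ is near-bipartite or cyclically $5$-edge-connected, with one exception in each case. Section~\ref{sec:family} contains the constructions that complete the proofs of Theorems~\ref{thm:count} and~\ref{thm:extremal}.

\section{Cubic graphs and $4$-cuts}\label{sec:cuts}

In Sections~\ref{sec:cuts}--\ref{sec:proof}, $G$ is an \efeccg\ of order at least six, and $V:=V(G)$. Thus $G$ is simple, triangle-free and $3$-edge-connected. The two lemmas of this section are standard; for other uses of $4$-cuts in the study of perfect matchings of cubic graphs, see \cite{ekk12,lfw20}.

\begin{lemma}\label{lem:basic}
Let $S$ be a nonempty set of vertices with $|\overline S|\ge2$.
\begin{enumerate}[(i)]
\item We have $d(S)\equiv|S|\pmod 2$ and $d(S)\ge3$. Equality holds only if $|S|=1$.
\item If $S$ is disconnected then $d(S)\ge6$. If moreover $d(S)=6$ then $|S|=2$, and if $d(S)=7$ then the components of $S$ are a single vertex and a pole.
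\item A large pole $S$ is $2$-connected, and the edges of $\partial(S)$ have distinct ends in $S$.
\item If $S$ is a bipartite pole, then each of its color classes meets two edges of $\partial(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) follows from the definition and a count of degrees. For (ii), apply (i) to each component.

A pole is connected by (ii). If it has a bridge, the cuts of the two sides have six edges in total, so both sides are single vertices. Thus a large pole is $2$-edge-connected. Having maximum degree at most three, it is $2$-connected, and (iii) follows.

In (iv), counting the edges of $G[S]$ from each color class shows that the two numbers are congruent modulo three. Their sum is four.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $S$ and $T$ be poles with large complements, and suppose that $S\cap T$, $S-T$, $T-S$ and $\overline{S\cup T}$ are all nonempty. Then either $T-S$ is a pole joined to $S$ by exactly two edges, or else $|S\cap T|=1$ and one of $S$ and $T$ is small.
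\end{lemma}
\begin{proof}
The four sets have cardinalities of the same parity, and the usual inequalities for cuts give
\[
d(S\cap T)+d(\overline{S\cup T})\le8,\qquad d(S-T)+d(T-S)\le8 .
\]
If the four sets are even, they are all poles. Then $d(S\cup T)=d(S)=d(T-S)=4$, so exactly two edges join $T-S$ to $S$.

If they are odd, one of $S-T$ and $T-S$ is a singleton, say $S-T$. As $\overline T$ is large, $\overline{S\cup T}$ is not a singleton. Hence $S\cap T$ is a singleton, and $S$ is small.
\end{proof}

\section{The frame of a \qbinv\ edge}\label{sec:frames}

\subsection{Hubs and wings}

\begin{definition}
A \emph{frame} of an edge $e=vv'$ is a partition $(X,X',L,L')$ of $V$ into two \emph{hubs} $X,X'$ and two \emph{wings} $L,L'$ with the following properties.
\begin{enumerate}[(F1)]
\item The only edge between the hubs is $e$, there is no edge between the wings, and exactly two edges join each hub to each wing.
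\item The hubs have bipartitions $[B,I]$ and $[B',I']$ such that $v\in I$, $v'\in I'$, and every edge between a hub and a wing has an end in $B\cup B'$.
\item The union of any hub and any wing is nonbipartite.
\end{enumerate}
The \emph{core} is $M:=X\cup X'$. A \emph{leaf} is a vertex of a hub that has a neighbour in each wing.
\end{definition}

The two hubs play symmetric roles, as do the two wings. We have $d(X)=5$, so $X$ is connected. Counting its edges gives $|B|=|I|+1$, and $|X|\ge3$ because $v$ has two neighbours in $B$. The core is connected and bipartite, with color classes $B\cup I'$ and $B'\cup I$. Each wing is a pole whose complement has at least eight vertices.

One direction of the next theorem is from~\cite{kcll20}. We need the other in order to recognize \qbinv\ edges in examples.

\begin{theorem}\label{thm:frame}
An edge $e$ of $G$ has a frame if and only if $G$ is a brick and $e$ is \qbinv.
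\end{theorem}
\begin{proof}
That a \qbinv\ edge has a frame is statements (i), (ii), (iii) and (v) of the structure theorem in \cite[Section 3.2]{kcll20}, in the same notation. There, $B$ and $B'$ are barriers of $G-e$, the sets $I$ and $I'$ consist of the isolated vertices of $G-e-B$ and $G-e-B'$, and $L$ and $L'$ are the components of $G-X-X'$.

Conversely, suppose that $e$ has a frame. By (F3), $G-e$ has two disjoint odd cycles. So $G$ is a brick and $e$ is in no removable doubleton. By Theorem~\ref{thm:partition}, $e$ is removable and $b(G-e)\le2$.

A perfect matching of $G-e$ matches $I$ into $B$. It therefore has exactly one edge in $\partial(X)$, and likewise exactly one in $\partial(X')$. Since $X\cup L$ is odd and $\partial(X\cup L)\subseteq\partial(X)\cup\partial(X')$, it has exactly one edge in $\partial(X\cup L)$. Thus $X\cup L$ and $X'\cup L'$ are the shores of a tight cut of $G-e$. Both are nonbipartite, so $b(G-e)\ge2$.
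\end{proof}

\begin{lemma}\label{lem:frame}
Every frame has the following properties.
\begin{enumerate}[(i)]
\item The two edges between a given hub and a given wing are nonadjacent.
\item A vertex of a small wing has one neighbour in $B$ and one in $B'$. No path of even length in $G[M]$ joins these two neighbours.
\item The hub $X$ has at most two leaves, and it has two if and only if $|X|=3$. Every bridge of $G[X]$ is incident with a leaf.
\item If $r\in B$ has a neighbour in a wing, then $X-r$ is connected. If $r$ is a leaf, then $X-r$ is a pole.
\item We have $d(X-v)=6$, and $X-v$ is disconnected only if $|X|=3$.
\item A pole contained in $M$ either equals $\{v,v'\}$ or lies in a hub.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The two edges between $X$ and $L$ have distinct ends in $X$, because $\overline L$ is a large pole. If they had a common end in $L$, then $L$ would be small and $X\cup L$ would be bipartite.

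(ii) This follows from (i), since $B$ and $B'$ lie in different color classes of $M$.

(iii) Only four edges join $X$ to the wings, so there are at most two leaves. Deleting two leaves from $X$ gives a set whose cut has three edges, so in that case $|X|=3$. Conversely, if $|X|=3$ then both vertices of $B$ are leaves, by (i). The cuts of the two sides of a bridge of $G[X]$ have seven edges in total. So one side is a single vertex meeting two edges of $\partial(X)$, and by (i) this vertex is a leaf.

(iv) We have $d(X-r)=4$ if $r$ is a leaf, and $d(X-r)=6$ otherwise. In the second case $|X|>3$ by (iii). Now apply Lemma~\ref{lem:basic}(ii), which also gives (v).

(vi) If a pole $Z\subseteq M$ meets both hubs, it contains both ends of $e$. Then $d(Z\cap X)+d(Z\cap X')=6$, so $Z=\{v,v'\}$.
\end{proof}

\subsection{Reduced frames}

A frame is \emph{reduced} if no pole contained in a hub is joined to a wing by two edges.

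\begin{lemma}\label{lem:reduce}
Suppose that a pole $Z\subseteq X$ is joined to $L$ by two edges. Then neither of their ends in $X$ is a leaf or a neighbour of $v$, and $(X-Z,X',L\cup Z,L')$ is a frame of $e$. Consequently, an edge that has a frame has a reduced frame.
\end{lemma}
\begin{proof}
The two ends are distinct vertices of $B$, so $Z$ is large. By Lemma~\ref{lem:basic}(iii), each of them has two neighbours in $Z$, so neither is a leaf. By Lemma~\ref{lem:basic}(iv), the other two edges of $\partial(Z)$ have their ends in $Z\cap I$. Therefore the two vertices of $X$ with a neighbour in $L'$ lie in $X-Z$. If $v\in Z$ then $d(X-Z)=3$, which is impossible. So $v\notin Z$, and the first assertion follows.

The remaining two edges of $\partial(Z)$ now join $Z\cap I$ to $B-Z$, so the new partition satisfies (F1) and (F2). For (F3), only $(X-Z)\cup L'$ needs attention. The set $X-Z$ is connected, since $d(X-Z)=5$. So a $2$-coloring of $(X-Z)\cup L'$ would agree with $[B,I]$ on $X-Z$, and would extend to $X\cup L'$. This contradicts (F3) for the original frame.

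Finally, it follows that a frame with a smallest core is reduced.
\end{proof}

\begin{lemma}\label{lem:ring}
In a reduced frame, no pole $Z\subsetneq\overline L$ is joined to $L$ by exactly two edges.
\end{lemma}
\begin{proof}
Suppose that $Z$ is such a pole. Then $Z':=\overline L-Z$ is another, and exactly two edges join $Z$ to $Z'$. If $Z$ missed $L'$, it would lie in $M$. It differs from $\{v,v'\}$, which has no neighbour in $L$, so it would lie in a hub, and the frame would not be reduced. Thus $L'$ meets $Z$, and similarly $Z'$.

The core also meets both $Z$ and $Z'$, as it contains the neighbours of $L$. Since $L'$ and $M$ are connected, each contains one of the two edges between $Z$ and $Z'$. Hence $L'$ has a bridge and is small, with one vertex in $Z$ and one in $Z'$. Moreover, no edge between $L'$ and $M$ joins $Z$ to $Z'$. By Lemma~\ref{lem:frame}(ii), each hub then meets both $Z$ and $Z'$. As hubs are connected, $M$ contains two edges between $Z$ and $Z'$, a contradiction.
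\end{proof}

\begin{lemma}\label{lem:separate}
In a reduced frame, the only poles $Z$ with $L\subseteq Z\subseteq\overline{L'}$ are $L$ and $\overline{L'}$.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\alpha'$ count the edges of $\partial(Z)-e$ with an end in $X$ and in $X'$, respectively. Then $\alpha+\alpha'=|\partial(Z)-e|$. If $X$ lies in one shore of $\partial(Z)$, then $\alpha=2$. We claim that otherwise $\alpha\ge3$.

By exchanging the wings and the shores if necessary, assume that $v\notin Z$. Let $S:=X\cap Z\neq\emptyset$, and let $m$ be the number of edges between $S$ and $L$. The edges counted by $\alpha$ are the other $d(S)-m$ edges of $\partial(S)$ and the $2-m$ edges between $L$ and $X-S$. So $d(S)=\alpha+2m-2$. If $\alpha\le2$, then $d(S)\ge3$ forces $m=2$. Then $|S|\ge2$, so $S$ is a pole, and the frame is not reduced. This proves the claim.

The same holds for $\alpha'$. As $d(Z)=4$, each hub lies in one shore of $\partial(Z)$ and $e\notin\partial(Z)$. So $M$ lies in one shore.
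\end{proof}

\subsection{Tripods and octagonal graphs}\label{sec:standard}

In a tripod, the \emph{standard frame} of the link between $K_1$ and $K_2$ has
\[
\text{hubs } K_1\cup\{a_2\} \text{ and } K_2\cup\{a_1\},\qquad \text{wings } \{p,a_3\} \text{ and } K_3 .
\]
In an octagonal graph, the \emph{standard frame} of the link at $z_0$ has
\[
\text{hubs } \{z_7,z_0,z_1\}\cup K' \text{ and } K\cup\{z_4\},\qquad \text{wings } \{z_2,z_3\} \text{ and } \{z_5,z_6\}.
\]
The other links are treated by permuting the indices in the first case, and by the reflection $z_i\mapsto z_{4-i}$ in the second. (Indices of the octagon are read modulo eight.)

\begin{lemma}\label{lem:standard}
Standard frames are reduced frames. In particular, all links are \qbinv.
\end{lemma}
\begin{proof}
Properties (F1) and (F2) are read off from the definitions. In each case the wings are bipartite, and the two edges from a given hub to a given wing end in different color classes of that wing. This gives (F3). The vertices $a_1$, $a_2$ and $z_4$ are leaves of their hubs, and $z_1$ and $z_7$ are neighbours of $z_0$. So the frames are reduced, by Lemma~\ref{lem:reduce}.
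\end{proof}

The octagonal graphs with $K'=\emptyset$ are precisely the tripods in which $K_1$ and $K_2$ are small. The two descriptions correspond under
\begin{equation}\label{eq:dictionary}
p=z_1,\quad (a_1,a_2,a_3)=(z_0,z_2,z_5),\quad K_1=\{z_3,z_4\},\quad K_2=\{z_6,z_7\},\quad K_3=K .
\end{equation}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $e_1=v_1v_1'$ and $e_2=v_2v_2'$ be distinct \qbinv\ edges of $G$. For $i\in\{1,2\}$, let $\F_i=(X_i,X_i',L_i,L_i')$ be any reduced frame of $e_i$. All notation attached to $\F_i$ carries the subscript $i$. Most of this section is devoted to the following statement.

\begin{theorem}\label{thm:pair}
The hubs and the wings of each frame can be named so that one of the following holds.
\begin{enumerate}[(a)]
\item $L_1\cup L_2=V$.
\item All four hubs have three vertices, $L_1=\{v_2,v_2'\}$, $L_2=\{v_1,v_1'\}$ and $L_1'=L_2'$. The complement of $L_1'$ induces a copy of $W$ with chords $e_1$ and $e_2$.
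\item $G$ is a tripod in which $e_1$ and $e_2$ are links, and $\F_1$ is the standard frame of $e_1$.
\item $G$ is an octagonal graph with links $e_1$ and $e_2$, and $\F_1$ is the standard frame of $e_1$.
\end{enumerate}
\end{theorem}

In case (a), $L_1$ contains $M_2\cup L_2'$ and $\overline{L_1}=M_1\cup L_1'$. So $L_1$ is nonbipartite, and the two edges are remote. Until the end of Section~\ref{sec:two-touch}, we assume that (a) fails for every naming of the wings.

Since $M_2$ is bipartite, (F3) gives a fact that we use repeatedly:
\begin{equation}\label{eq:hit}
L_2\cup L_2' \text{ meets the union of any hub and any wing of } \F_1 .
\end{equation}
The same is true with the frames interchanged.

\subsection{The position of the wings}

Two wings \emph{touch} if both are small and they have exactly one vertex in common.

\begin{lemma}\label{lem:position}
A wing of $\F_1$ and a wing of $\F_2$ are equal, are disjoint, or touch.
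\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:cross} and~\ref{lem:ring}, two such wings are nested, or are disjoint, or share exactly one vertex while one of them is small. We must exclude proper containment, and a large wing sharing one vertex with a small one.

\medskip\noindent\textbf{Case 1:} $L_2\subsetneq L_1$.

If $L_2'$ misses $L_1$, then Lemma~\ref{lem:separate}, applied to $\F_2$, gives $L_1=\overline{L_2'}$. This is (a). So $L_2'$ meets the large wing $L_1$, which it cannot contain. Hence either $L_2'\subseteq L_1$, or $L_2'$ is small and has one vertex in $L_1$ and the other in $M_1$. In both cases $L_2\cup L_2'$ misses $X_1\cup L_1'$ or $X_1'\cup L_1'$, contrary to~\eqref{eq:hit}.

By symmetry, no wing of either frame is properly contained in a wing of the other.

\medskip\noindent\textbf{Case 2:} $L_2$ is large, and $L_1=\{p,t\}$ with $p\in L_2$ and $t\notin L_2$.

Both shores of $\partial(L_2)$ are large. So the other two neighbours of $p$ lie in $L_2$, and the other two neighbours of $t$ lie outside it. Put $Y:=X_1\cap L_2$ and $Y':=X_1'\cap L_2$. Each contains a neighbour of $p$.

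Suppose first that $L_1'$ misses $L_2$. Then $Y\cup Y'=L_2-p$ is connected, so it contains both ends of $e_1$. Thus $Y$ and $Y'$ have at least two vertices each, and $d(Y)+d(Y')\ge8$. But this sum counts three edges of $\partial(L_2)$ and two edges at $p$ once, and $e_1$ twice. It therefore equals seven, a contradiction.

Hence $L_1'=\{p',t'\}$ with $p'\in L_2$ and $t'\notin L_2$, and the remarks on $p$ and $t$ apply to $p'$ and $t'$. Put $U:=X_1-Y$ and $U':=X_1'-Y'$. Both are nonempty, $\overline{L_2}=U\cup U'\cup\{t,t'\}$, and
\[
d(U\cup U')=d(Y\cup Y')=6 .
\]
As $|U\cup U'|\ge6$, the set $U\cup U'$ is connected, so it contains both ends of $e_1$. Then $Y\cup Y'$ is disconnected, so $Y$ and $Y'$ are singletons. The vertex $y$ of $Y$ is adjacent to $p$ and $p'$. It is thus a leaf of $X_1$, and $U$ is a pole. Let $z\in I_1$ be the neighbour of $y$ in $U$.

The vertices $t$ and $t'$ have neighbours in $L_2$, so $L_2'\subseteq U\cup U'$. By Lemma~\ref{lem:frame}(vi) and symmetry, we may assume that $L_2'\subseteq U'$ or $L_2'=\{v_1,v_1'\}$.

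If $L_2'\subseteq U'$, then $U\cup\{t,t'\}$ is a connected subset of $M_2$ in which $t$, $t'$ and $z$ have the same color. So three edges of $\partial(L_2)$ end in one color class of $M_2$. But two of its edges end in $B_2$ and two in $B_2'$, a contradiction.

If $L_2'=\{v_1,v_1'\}$, then $v_1$ is not adjacent to $y\in L_2$. So both neighbours of $v_1$ in $B_1$ lie in $U$, and the pole $U$ is large. They are joined by an even path in the connected set $U-v_1\subseteq M_2$. This contradicts Lemma~\ref{lem:frame}(ii) for $\F_2$.
\end{proof}

No edge joins the two wings of a frame, so a wing touches at most one wing of the other frame. By Lemmas~\ref{lem:position} and~\ref{lem:frame}(vi), there are four possibilities for a wing of $\F_2$. It equals a wing of $\F_1$, or touches one, or lies in a hub of $\F_1$, or equals $\{v_1,v_1'\}$. We begin with the last.

\subsection{Twins}

\begin{lemma}\label{lem:twins}
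If $L_2=\{v_1,v_1'\}$ then (b) holds.
\end{lemma}
\begin{proof}
In each of the three possibilities that remain for $L_2'$, it misses a hub of $\F_1$, say $X_1$. Let $x,y\in B_1$ and $x',y'\in B_1'$ be the neighbours of $v_1$ and $v_1'$ in their hubs. By Lemma~\ref{lem:frame}(ii) for $\F_2$, we may assume that $x,x'\in B_2$ and $y,y'\in B_2'$.

The set $X_1-v_1$ lies in $M_2$, and any path from $x$ to $y$ inside it is even. So it is disconnected. By Lemma~\ref{lem:frame}(v), $X_1=\{v_1,x,y\}$, and $x$ and $y$ are leaves.

There are therefore two edge-disjoint paths from $x$ to $y$, one through $L_1$ and one through $L_1'$. They cannot both lie in $M_2$, where the single edge $e_2$ separates $x$ from $y$. Hence $L_2'$ meets a wing of $\F_1$, say $L_1'$.

Suppose that $L_2'$ touches $L_1'$. Its other vertex $r$ then lies in $B_1'$. It is not adjacent to $v_1'\in L_2$, so $r\notin\{x',y'\}$ and $|X_1'|>3$. The set $S:=X_1'-\{v_1',r\}$ lies in $M_2$, so, as before, $x'$ and $y'$ are in different components of $S$. Since $d(S)\le7$, one of them is isolated in $S$, by Lemma~\ref{lem:basic}(ii). That vertex is not adjacent to $r$, as both lie in $B_1'$. So $X_1'-v_1'$ is disconnected, contrary to Lemma~\ref{lem:frame}(v).

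Thus $L_2'=L_1'$. Now $L_2'$ misses $X_1'$ as well, so $X_1'=\{v_1',x',y'\}$. Each of $x,y,x',y'$ has neighbours in both $L_2$ and $L_2'$, so each hub of $\F_2$ has two leaves. Hence $X_2=\{v_2,x,x'\}$, $X_2'=\{v_2',y,y'\}$ and $L_1=\{v_2,v_2'\}$. The complement of $L_1'$ induces the octagon $v_1\,x\,v_2\,x'\,v_1'\,y'\,v_2'\,y$ with chords $e_1$ and $e_2$.
\end{proof}

As (b) is symmetric in the two frames, we may assume from now on that a wing of either frame that lies in the core of the other lies in one of its hubs.

\begin{lemma}\label{lem:shared}
The two frames have no wing in common.
\end{lemma}
\begin{proof}
Suppose that $L_1=L_2$. By~\eqref{eq:hit}, $L_2'$ meets both $X_1\cup L_1'$ and $X_1'\cup L_1'$. So it does not lie in a hub of $\F_1$, and it equals or touches $L_1'$.

If $L_2'=L_1'$, then $M_1=M_2$, and $e_2$ is a bridge of a hub of $\F_1$. By Lemma~\ref{lem:frame}(iii), one of its ends has a neighbour in a wing. But all neighbours of $v_2$ and $v_2'$ lie in $M_2$.

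If $L_2'$ touches $L_1'$, let $r$ be its vertex outside $L_1'$, say $r\in B_1$. The set $X_1-r$ is connected and lies in $M_2$. By Lemma~\ref{lem:frame}(ii) for $\F_2$, the vertex $r$ cannot have two neighbours in it. So $r$ is a leaf of $X_1$, and it has a neighbour in $L_1=L_2$. This is impossible, since $r\in L_2'$.
\end{proof}

\begin{lemma}\label{lem:sometouch}
Some wing of $\F_1$ touches a wing of $\F_2$.
\end{lemma}
\begin{proof}
Otherwise each wing lies in a hub of the other frame. By~\eqref{eq:hit}, the two wings of a frame lie in different hubs. Since $e_1\ne e_2$, we may name the hubs so that $e_1$ has no end in $X_2$ and $e_2$ has no end in $X_1$. We then name the wings so that $L_2\subseteq X_1$ and $L_1\subseteq X_2$.

Let $A:=X_1\cap X_2$ and $Z:=A\cup L_2$. An edge other than $e_1$ with an end in $X_1$ has its other end in $X_1\cup L_1\cup L_1'$, and similarly for $\F_2$. This gives three facts:
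\begin{itemize}
\item every neighbour of a vertex of $A$ lies in $A\cup L_1\cup L_2$;
\item the two edges from $L_2$ to $X_2$ end in $A\cup L_1$;
\item the two edges from $L_1$ to $X_1$ end in $Z$.
\end{itemize}
So $\partial(Z)$ consists of two edges to $L_1$ and the two edges from $L_2$ to $X_2'$. Thus $Z\subseteq X_1$ is a pole joined to $L_1$ by two edges, and $\F_1$ is not reduced.
\end{proof}

We now fix the notation
\[
L_1=\{p,t\},\qquad L_2=\{p,r\},\qquad r\in B_1,\qquad t\in B_2 .
\]
It is symmetric under exchanging the two frames together with $r$ and $t$. Either $L_1'$ and $L_2'$ touch each other, or each lies in a hub of the other frame.

\subsection{One pair of touching wings}

\begin{lemma}\label{lem:one}
If $L_1'$ and $L_2'$ do not touch, then (c) holds.
\end{lemma}
\begin{proof}
By~\eqref{eq:hit}, $L_2'$ meets $X_1'\cup L_1'$. So $L_2'\subseteq X_1'$, and likewise $L_1'\subseteq X_2'$. Let $s$ be the third neighbour of $p$. Then $s\in B_1'\cap B_2'$.

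The set $X_1-r$ is connected and lies in $M_2$. By Lemma~\ref{lem:frame}(ii) for $\F_2$, the vertex $r$ cannot have two neighbours in it. So $r$ is a leaf of $X_1$, and $X_1-r$ is a pole. The neighbour of $r$ in $L_1'$ belongs to $X_2'$, so its neighbour in $X_1-r$ belongs to $B_2$. Lemma~\ref{lem:frame}(vi) for $\F_2$ now gives $X_1-r\subseteq X_2-t$. By symmetry, $t$ is a leaf of $X_2$, and
\[
K_1:=X_1-r=X_2-t .
\]

The cut $\partial(K_1)$ consists of $e_1$ and an edge to $r$, both leaving from $I_1$, together with an edge to $t$ and an edge to $L_1'$, both leaving from $B_1$. The last of these joins $X_2$ to $X_2'$, so it is $e_2$. By symmetry, $e_1$ joins $K_1$ to $L_2'$.

Let $S$ be the set of vertices outside $K_1\cup L_1'\cup L_2'\cup\{p,r,t\}$. Then
\[
s\in S=X_1'-L_2'=X_2'-L_1' .
\]
Let $m$ be the number of edges between $L_1'$ and $L_2'$. The cut $\partial(S)$ consists of $ps$ and of $2-m$ edges to each of $L_1'$ and $L_2'$. So $d(S)=5-2m$. It follows that $m\le1$ and that $S$ is connected.

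Suppose that $m=0$. The bipartite pole $L_2'\subseteq X_1'$ meets $e_1$ in $I_1'$, and it meets the edge from $t$ in $B_1'$. By Lemma~\ref{lem:basic}(iv), one of its two edges to $S$ ends in $B_1'$ and the other in $I_1'$. So an odd path in $S$ joins these two ends. But both lie in $B_2'$, and $S\subseteq X_2'$. This is a contradiction.

Hence $m=1$, $S=\{s\}$, and $s$ has one neighbour in each of $L_1'$ and $L_2'$. Since $s\in B_1'$, its neighbour in $L_2'$ lies in $I_1'$, as does the end of $e_1$. By symmetry, the neighbour of $s$ in $L_1'$ has the same color as the end of $e_2$. By Lemma~\ref{lem:basic}(iv), $G$ is therefore a tripod with
\[
(a_1,a_2,a_3)=(s,r,t),\qquad K_2=L_2',\qquad K_3=L_1' .
\]
The edges $e_1$ and $e_2$ are links, and $\F_1$ is the standard frame of $e_1$.
\end{proof}

\subsection{Two pairs of touching wings}\label{sec:two-touch}

\begin{lemma}\label{lem:two}
If $L_1'$ and $L_2'$ touch, then (d) holds.
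\end{lemma}
\begin{proof}
Write $L_1'=\{p',t'\}$ and $L_2'=\{p',r'\}$, and put
\[
R:=M_1-\{r,r'\}=M_2-\{t,t'\}.
\]
We first show that
\begin{equation}\label{eq:goal}
r,r'\in X_1 \text{ are adjacent to } v_1,\qquad t,t'\in X_2 \text{ are adjacent to } v_2,\qquad v_2\in X_1' .
\end{equation}

\medskip\noindent\textbf{Case 1:} One of $r$ and $r'$ is not a leaf of $\F_1$.

After renaming, we may assume that it is $r$. Then $r$ has two neighbours in $I_1$. By Lemma~\ref{lem:frame}(ii) for $\F_2$, they lie in different components of $S:=X_1-\{r,r'\}$. As $X_1-r$ is connected, $r'\in X_1$. Now $d(S)$ is $5$ or $7$ according as $r'$ is or is not a leaf. So $d(S)=7$, and the components of $S$ are a single vertex and a pole $K'$.

The single vertex is a neighbour of $r$, so it lies in $I_1$. It has at most two neighbours in $X_1$. Hence it is $v_1$, and it is adjacent to both $r$ and $r'$. The pole $K'$ is joined to $r$ and $r'$ from $I_1$, and to $t$ and $t'$ from $B_1$.

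The neighbours of $t$ in $M_1$ lie in $K'$ and in $X_1'$, so $t$ is not a leaf of $\F_2$. Thus the same argument applies with the frames exchanged, and $t,t'\in X_2$ are adjacent to $v_2$. The component of $R$ that contains the third neighbour of $p$ is $X_1'\cup\{v_1\}$, and it is also $X_2'\cup\{v_2\}$. Since $v_1$ is not adjacent to $t$, we have $v_2\ne v_1$. So $v_2\in X_1'$, and~\eqref{eq:goal} holds.

\medskip\noindent\textbf{Case 2:} Both $r$ and $r'$ are leaves of $\F_1$.

The vertex $r\in L_2$ is not adjacent to $p'\in L_2'$, so $rt'$ is an edge. Likewise $r't$ is an edge. Thus $t$ and $t'$ are leaves of $\F_2$, and the present case is symmetric in the two frames.

Suppose that $r'\in X_1$. Then $X_1=\{v_1,r,r'\}$. By Lemma~\ref{lem:frame}(ii), applied in $\F_2$ to $r$ and to $r'$, neither $t'$ nor $t$ lies in the same hub of $\F_2$ as $v_1$. So $t$ and $t'$ lie in the same hub, and $X_2=\{v_2,t,t'\}$. The neighbour of $t$ other than $p$ and $r'$ is $v_2$, and it lies in $X_1'$. So~\eqref{eq:goal} holds. In this situation we put $K':=\emptyset$.

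Now suppose that $r'\in X_1'$. The previous paragraph, with the frames exchanged, shows that $t'\in X_2'$. The set $R$ is connected, being the union of the poles $X_1-r$ and $X_1'-r'$, which are joined by $e_1$. Each of $p$, $r$ and $t$ has exactly one neighbour in $R$, and these lie in $B_1'$, $I_1$ and $B_1$, respectively. So in the bipartition of $R$, the neighbour of $p$ has the color of the neighbour of $r$, and not that of the neighbour of $t$. Exchanging the frames gives the opposite conclusion. This contradiction completes the proof of~\eqref{eq:goal}.

\medskip
By~\eqref{eq:goal}, $v_2$ is a leaf of $X_1'$. So $K:=X_1'-v_2$ is a bipartite pole. It is joined from $I_1'$ to $v_1$ and $v_2$, by $e_1$ and $e_2$, and from $B_1'$ to $p$ and $p'$. Therefore $G$ is octagonal, with $K$ and $K'$ as defined above and
\[
(z_0,z_1,\dots,z_7)=(v_1,r,p,t,v_2,t',p',r').
\]
Its links are $e_1$ and $e_2$, and $\F_1$ is the standard frame of $e_1$.
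\end{proof}

This completes the proof of Theorem~\ref{thm:pair}.

\subsection{Counting in the two families}

To find all \qbinv\ edges of a tripod or an octagonal graph, we take $e_1$ to be a link and $\F_1$ to be its standard frame, and we let $e_2$ be any other \qbinv\ edge. Both wings of $\F_1$ are bipartite, so (a) does not occur. A graph may be a tripod or be octagonal in several ways. We therefore record what the other outcomes of Theorem~\ref{thm:pair} say in terms of $\F_1$ alone.

\begin{enumerate}[(a$'$)]
\setcounter{enumi}{1}
\item Both hubs have three vertices, and $e_2$ is the edge of a small wing.
\item There are two leaves, one in each hub, that have a common neighbour in a small wing and have neighbours of different colors in the other wing. The edge $e_2$ leaves this other wing and is incident with neither leaf.
\item Both wings are small, and $e_2$ is the edge that joins some leaf to the rest of its hub. The two wing vertices not adjacent to this leaf are adjacent to distinct vertices of the other hub, and both of those are neighbours of the end of $e_1$ in that hub.
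\end{enumerate}

\begin{proposition}\label{prp:tripod}
A tripod with exactly one large pole $K_3$ has six \qbinv\ edges, namely the edges of $\partial(K_3)$ and the two chords of the copy of $W$ induced by $\overline{K_3}$. In a tripod with at least two large poles, the \qbinv\ edges are the three links.
\end{proposition}
\begin{proof}
Let $K_3$ be large, and let $e_1$ be the link between $K_1$ and $K_2$. Then (d$'$) does not occur, and the small wing in (b$'$) or (c$'$) is $\{p,a_3\}$. So $e_2=pa_3$ or $e_2\in\partial(K_3)$.

Suppose that $K_1$ and $K_2$ are small. By~\eqref{eq:dictionary}, the six candidates are those in the statement, and three of them are links of the tripod: the chord $z_3z_7$, and the edges from $z_4$ and $z_6$ to $K_3$. The relabelling $z_i\mapsto z_{i+2}$ preserves the octagonal description. So each of the six edges is a link for some labelling, and is \qbinv\ by Lemma~\ref{lem:standard}.

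Suppose instead that $K_2$, say, is large. Then (b$'$) does not occur, and $a_1$ is the only leaf of its hub. The common neighbour in (c$'$) is therefore $p$, and the two leaves are $a_1$ and $a_2$. So $e_2$ is a link.
\end{proof}

\begin{proposition}\label{prp:octagonal}
In a proper octagonal graph the \qbinv\ edges are the two links, together with the edge of $K'$ if $K'$ is small and $K$ induces a quadrilateral.
\end{proposition}
\begin{proof}
Let $e_1=z_0u$ be the link at $z_0$. The hub containing $z_0$ has at least five vertices, so (b$'$) does not occur. This hub has a leaf only if $K'$ is small, and that leaf $k$ is then adjacent to $z_3$ and $z_5$. The only vertex of the other hub that shares a wing neighbour with $k$ is $z_4$, and it shares both. So (c$'$) does not occur either.

Consider the leaf in (d$'$). If it is $z_4$, then $e_2$ is the other link. If it lies in $K$, then it is adjacent to $z_2$ and $z_6$, and (d$'$) requires $z_3$ to be adjacent to $z_1$ or $z_7$. This is false.

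The remaining possibility is that the leaf is $k$ and $e_2$ is the edge of $K'$. Then $z_2$ and $z_6$ are adjacent to distinct neighbours $c,c'\in K$ of $u$. So $K$ is large and $d(K-\{u,c,c'\})=3$. Hence $K$ induces a quadrilateral.

Finally, let $K'$ be small and let $K$ induce a quadrilateral. Then $G-z_2-z_6$ consists of three disjoint quadrilaterals, joined in a ring by the two links and the edge of $K'$. In each quadrilateral two opposite vertices meet the ring edges, and the other two are adjacent to $z_2$ and $z_6$. So an automorphism of order three permutes the ring edges, and all three are \qbinv.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (iii) is vacuous if $q(G)\le1$, so we may assume that $q(G)\ge2$, and thus that $G$ has at least ten vertices. Choose a reduced frame for every \qbinv\ edge. If every pair of these edges satisfies (a) or (b) of Theorem~\ref{thm:pair}, then (iii) holds. Otherwise $G$ is a tripod or is octagonal, and by~\eqref{eq:dictionary} an octagonal graph that is not proper is a tripod. The values of $q(G)$ are given by Propositions~\ref{prp:tripod} and~\ref{prp:octagonal}, and by the known value for the Petersen graph.
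\end{proof}

\section{Consequences of the Main Theorem}\label{sec:consequences}

In this section $G$ is an \efeccb\ of order $n$. We start with the upper bound in Theorem~\ref{thm:count}.

\begin{proposition}\label{prp:upper}
If $n\ge12$ then $q(G)\le\max\{6,\varphi(n)\}$. If $n>24$ and $q(G)=n/4$, then $V(G)$ can be partitioned into sets that induce copies of $W$.
\end{proposition}
\begin{proof}
In cases (i) and (ii) of the Main Theorem we have $q(G)\le6$. So assume (iii).

We claim that a \qbinv\ edge $e$ has at most one twin. The set $N[e]$ has six vertices. Each end of a twin of $e$ has two neighbours in $N[e]$, so two distinct twins of $e$ would be disjoint edges. Together with $N[e]$ they would then span a cubic graph of order ten, whereas $n\ge12$. This proves the claim.

The \qbinv\ edges thus fall into $a$ pairs of twins and $c$ single edges, and edges from different classes are remote. To each class we assign the union of the sets $N[e]$ over its members. A pair receives the eight vertices of a copy of $W$, and a single edge receives six vertices. The assigned sets are disjoint, so
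\[
4q(G)+2c=8a+6c\le n .
\]
Hence $q(G)\le n/4$. Equality requires $c=0$ and $n=8a$, and then the copies of $W$ cover $V(G)$. Both assertions follow.
\end{proof}

The Main Theorem also turns Theorem~\ref{thm:kcll} into a characterization.

\begin{corollary}
The brick $G$ has two adjacent \qbinv\ edges if and only if it is the Petersen graph, or a proper octagonal graph in which $K$ is small.
\end{corollary}
\begin{proof}
Remote edges and twins are nonadjacent, and so are the edges listed in Proposition~\ref{prp:tripod}. Among the edges listed in Proposition~\ref{prp:octagonal}, only the two links can be adjacent. By Lemma~\ref{lem:basic}(iii), they are adjacent exactly when $K$ is small.
\end{proof}

Next we remove the adjacency hypothesis from the last assertion of Theorem~\ref{thm:kcll}.

\begin{theorem}\label{thm:nearbip}
If $G$ is near-bipartite and is not the Cubeplex, then $q(G)\le1$.
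\end{theorem}
\begin{proof}
Let $\{f,f'\}$ be a removable doubleton, and suppose that $e_1$ and $e_2$ are distinct \qbinv\ edges with reduced frames $\F_1$ and $\F_2$. Fix a $2$-coloring of $G-f-f'$. Each of the four unions of a hub and a wing of $\F_1$ contains both ends of $f$ or both ends of $f'$. So either each wing contains one of these two edges, or each hub does.

Suppose that $f$ lies in $L_1$ and $f'$ in $L_1'$. The ends of $f$ have the same color, by (F3). As $M_1$ is connected, $B_1$ and $B_1'$ have different colors, so each color class of $L_1$ meets two edges of $\partial(L_1)$. Let $A$ and $A'$ be these classes, with $f$ inside $A$. Counting the edges between them gives $3|A|-4=3|A'|-2$, which is impossible.

So we may assume that $f$ lies in $X_1$ and $f'$ in $X_1'$. In particular, both wings of $\F_1$ are bipartite. If $G[X_1]-f$ were connected, the ends of $f$ would have different colors, and $X_1\cup L_1$ would be bipartite. Thus $f$ is a bridge of $G[X_1]$, and it is incident with a leaf. The same holds for $f'$ in $X_1'$.

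Say that two leaves \emph{agree} on a wing if their neighbours in that wing have the same color. The graph $G-f-f'$ has a cycle through the two leaves just found and the two wings. This cycle is even, so these leaves agree on both wings or on neither. By (F3), two leaves of the same hub agree on neither wing. Consequently:
\begin{equation}\label{eq:agree}
\text{any leaf of $X_1$ and any leaf of $X_1'$ agree on both wings or on neither.}
\end{equation}

Now apply Theorem~\ref{thm:pair}. Outcome (a) is impossible, as the wings of $\F_1$ are bipartite. In (b), the two neighbours of $v_2$ in $X_2$ are leaves of different hubs of $\F_1$. They agree on $L_1$ but, by (F3) for $\F_2$, not on $L_1'=L_2'$. In (c), the leaves $a_1$ and $a_2$ agree on $\{p,a_3\}$ but not on $K_3$. In (d) with $K'=\emptyset$, the leaves $z_1$ and $z_4$ agree on $\{z_5,z_6\}$ but not on $\{z_2,z_3\}$. All three contradict~\eqref{eq:agree}.

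It remains to consider (d) with $K'\ne\emptyset$. The hub $K\cup\{z_4\}$ contains $f$ or $f'$. That edge is not $e_2$, by Theorem~\ref{thm:partition}, so it is incident with a leaf other than $z_4$. The hub therefore has three vertices, $K$ is small, and $e_1$ and $e_2$ are adjacent. By Theorem~\ref{thm:kcll}, $G$ is the Cubeplex.
\end{proof}

A cubic graph is \emph{cyclically $5$-edge-connected} if no cut with at most four edges has a cycle in each shore.

\begin{corollary}
If $G$ is cyclically $5$-edge-connected and is not the Petersen graph, then $q(G)\le1$.
\end{corollary}
\begin{proof}
Suppose that $q(G)\ge2$. Then $n\ge12$, by Proposition~\ref{prp:ten}. Large poles contain cycles, so it suffices to find a large pole with a large complement. In a tripod, one of $K_1,K_2,K_3$ will do. In a proper octagonal graph we take $K'$ if it is large, and otherwise the quadrilateral through $z_7,z_0,z_1$. For remote edges we take a shore of the $4$-cut that separates them, and for twins we take the copy of $W$.
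\end{proof}

Finally, the example of order twelve in~\cite{kcll20} is unique.

\begin{corollary}
Up to isomorphism, only one non-near-bipartite \efeccb\ $G$ has exactly $|V(G)|$ \binv\ edges.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:partition}, such a brick has $q(G)=n/2$. Propositions~\ref{prp:ten} and~\ref{prp:upper} force $n=12$ and $q(G)=6$. The proof of Proposition~\ref{prp:upper} gives $q(G)\le3$ in case (iii) of the Main Theorem, so $G$ is a tripod with exactly one large pole. This pole has four vertices and so induces a quadrilateral, which determines $G$. The graph is the brick $A_{12}$ of the next section.
\end{proof}

\section{Infinite families of extremal bricks}\label{sec:family}

A \emph{tile} is a graph induced by a large pole of some \efeccg. By Lemma~\ref{lem:basic}(iii), a tile is $2$-connected and has exactly four vertices of degree two. We may therefore replace a vertex of degree four by a tile, just as we did with $W$.

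\begin{lemma}\label{lem:glue}
Let $H$ be a loopless $4$-edge-connected $4$-regular multigraph. Any graph $G$ obtained by replacing every vertex of $H$ by a tile is an \efeccg.
\end{lemma}
\begin{proof}
It suffices to show that $d(S)\ge4$ whenever $|S|\ge2$ and $|\overline S|\ge2$. A tile that meets both shores contains at least two edges of $\partial(S)$, so we may assume that at most one tile does. If none does, then $\partial(S)$ is a cut of $H$.

Suppose that exactly one tile $Z$ meets both shores. If all other tiles lie in the same shore, say $\overline S$, then $S\subseteq V(Z)$. In that case $d(S)$ is the same as in the graph from which $Z$ was taken, so $d(S)\ge4$.

Otherwise the shores divide the remaining vertices of $H$ into nonempty sets $A$ and $A'$, joined by $m$ edges, say. Then $8\le d_H(A)+d_H(A')=4+2m$. So $m\ge2$, and $d(S)\ge m+2\ge4$.
\end{proof}

\begin{lemma}\label{lem:chords}
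If an \efeccg\ $G$ has an induced copy of $W$ and $G-V(W)$ is nonbipartite, then both chords are \qbinv.
\end{lemma}
\begin{proof}
The chord $z_1z_5$ has a frame with hubs $\{z_0,z_1,z_2\}$ and $\{z_4,z_5,z_6\}$, and wings $\{z_3,z_7\}$ and $\overline{V(W)}$. Indeed, each hub induces a pentagon together with the first wing, and the second wing is nonbipartite. The other chord is symmetric. Now apply Theorem~\ref{thm:frame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $G$ be an \efeccb\ of order $n>24$ with $q(G)=n/4$. By Proposition~\ref{prp:upper}, its vertex set is partitioned into induced copies of $W$. Shrinking each copy gives a loopless $4$-regular multigraph. Its cuts are cuts of $G$ with even shores, so it is $4$-edge-connected.

Conversely, $W$ is a tile, as it is induced by a pole of the Petersen graph. A graph $G$ constructed as in the statement is \efec\ by Lemma~\ref{lem:glue}, and it is a brick because it is nonbipartite. Lemma~\ref{lem:chords} gives $q(G)\ge n/4$, and Proposition~\ref{prp:upper} gives equality.
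\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bound on $q(G)$ is Proposition~\ref{prp:upper}. We construct bricks that attain it.

\medskip\noindent\textbf{Six \qbinv\ edges.}
For $m\ge2$, the ladder with $m$ rungs is a tile. Indeed, it is obtained by deleting the ends of two consecutive rungs from the prism over a cycle of length $m+2$, and this prism is \efec.

For even $n\ge12$, let $A_n$ be formed from $W$ and the ladder of order $n-8$ as follows. Join $z_0$ and $z_4$ to the two corners of the ladder in one color class, and join $z_2$ and $z_6$ to the other two corners. Lemma~\ref{lem:glue}, with $H$ consisting of four parallel edges, shows that $A_n$ is \efec. By~\eqref{eq:dictionary} it is a tripod with exactly one large pole. So it is a brick with $q(A_n)=6$. This settles $12\le n\le28$, where $\varphi(n)\le6$.

\medskip\noindent\textbf{Larger orders.}
We use tiles $W_8,W_{10},W_{12},W_{14}$, of the orders indicated, each containing an induced copy of $W$.
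\begin{itemize}
\item $W_8$ is $W$ itself.
\item $W_{10}$ and $W_{12}$ are obtained from $A_{12}$ and $A_{14}$ by deleting two adjacent vertices of the ladder.
\item For $W_{14}$, join two copies of $W$ by four edges as in Lemma~\ref{lem:glue}, and delete the vertices $z_3$ and $z_7$ of the first copy.
\end{itemize}
Each of the last three is a tile because it is induced by the complement of a small pole.

Let $n=8k+j\ge30$, where $j\in\{0,2,4,6\}$. Take a cycle of length $k$ with every edge doubled. Replace one vertex by $W_{8+j}$ and all others by $W$. The resulting graph $G$ has order $n$, and it is an \efeccb\ by Lemma~\ref{lem:glue}. It has $k$ disjoint induced copies of $W$, whose $2k$ chords are \qbinv\ by Lemma~\ref{lem:chords}.

If $j=6$, there is one more such edge, namely the edge $z_1z_5$ that remains from the first copy of $W$ in $W_{14}$. It has a frame with hubs $\{z_0,z_1,z_2\}$ and $\{z_4,z_5,z_6\}$. The wings are the second copy of $W$ and the set of vertices outside $W_{14}$, and both are nonbipartite. In all four cases, then, $q(G)\ge\varphi(n)$.

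\medskip
Each brick constructed here has at least six \qbinv\ edges. None is near-bipartite, by Theorem~\ref{thm:nearbip} and the fact that the Cubeplex has only two such edges. By Theorem~\ref{thm:partition}, a non-near-bipartite \efeccb\ $G$ of order $n$ has exactly $3n/2-q(G)$ \binv\ edges. The second assertion of the theorem follows.
\end{proof}

\end{document}
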